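\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{procedure}{Procedure}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\title[Conjugacy of constant length substitution systems]{A short proof of the conjugacy theorem for constant length substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coven, Dekking and Keane proved that the injective substitutions of length $L$ in the conjugacy class of an infinite primitive length $L$ substitution system form a finite, computable list, while the non-injective ones are infinite in number. We give a short self-contained proof, which makes no appeal to Moss\'e's theorem, to coalescence, or to decision procedures from logic. One equation between block codes supplies both the finiteness and the algorithm. As examples, we recover the three substitutions of the Toeplitz class and the twelve of the Thue-Morse class.
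\end{abstract}

\maketitle

\section{Prologue}

Constant length substitution systems on two letters were classified by Coven and Keane \cite{CK}. Coven, Dekking and Keane \cite{CDK} treated all finite alphabets by solving the two problems below. Throughout, $L\ge2$ is fixed, and substitutions that differ by a renaming of letters count as one.

\begin{problem}\label{prob:decide}
Given two primitive substitutions of length $L$, find out in finitely many steps whether their systems are topologically conjugate.
\end{problem}

\begin{problem}\label{prob:list}
Given one such substitution, write down every primitive injective substitution of length $L$ whose system is conjugate to its system.
\end{problem}

Their result is the following.

\begin{theorem}[\cite{CDK}]\label{th:main}
Let $\alpha$ be a primitive substitution of length $L$ with $X_\alpha$ infinite.
\begin{enumerate}
\item[(i)] Let $\beta$ be primitive and injective, of length $L$. If there is a semi-conjugacy from $X_\alpha$ onto $X_\beta$, then there is one given by a 3-block code. The same holds for conjugacies.
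\item[(ii)] Only finitely many such $\beta$ generate a factor of $X_\alpha$. An algorithm with input $\alpha$ lists them, and lists those for which $X_\beta$ is conjugate to $X_\alpha$.
\item[(iii)] An algorithm decides, from $\alpha$ and any primitive $\beta$ of length $L$, injective or not, whether $X_\alpha$ and $X_\beta$ are conjugate.
\item[(iv)] Infinitely many primitive non-injective substitutions of length $L$ generate systems conjugate to $X_\alpha$.
\end{enumerate}
\end{theorem}

The proof in \cite{CDK} calls on four outside results: recognizability \cite{Mos}, the reduction to injective substitutions \cite{BDM}, a decision procedure for the languages of automatic sequences \cite{CRS}, and coalescence \cite{Dur}. Coven, Quas and Yassawi \cite{CQY} solve Problem~\ref{prob:decide} through the maximal equicontinuous factor and the arithmetic of the $L$-adic integers. Durand and Leroy \cite{DL} solve it for all minimal substitution systems. Their separate treatment of constant length rests on first order logic, following Fagnot \cite{Fag}, and on coalescence.

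The proof given here cites none of these results. It is built on the equation $\beta\psi=\sigma^k\phi\alpha$, which passes from one block code $\phi$ to another, $\psi$. This renormalization is not new: see Host and Parreau \cite{HP}, Salo and T\"orm\"a \cite{ST}, and \cite{CDKL,CDK} for the bound of three. Identities of this kind, for suitable powers of a substitution, are also used in \cite{CQY}. The simplification comes from three observations.
\begin{itemize}
\item The offset $k$ exists because two minimal sets that meet are equal. Recognizability is not needed for this.
\item The equation is symmetric under inversion, so a conjugacy and its inverse become 3-block codes together. This replaces coalescence.
\item The equation defines a finite graph on the 3-block codes, and the semi-conjugacies are exactly the vertices that start an infinite path. This replaces the logic.
\end{itemize}
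Non-injective substitutions are then dealt with by a short count of words. The proof is complete at the end of Section~\ref{sec:lists}.

\section{Substitutions and minimal sets}\label{sec:basic}

A \emph{substitution of length $L$} on a finite alphabet $A$ is a map $\alpha:A\to A^L$. It acts on words and on $A^\Z$ by concatenation, with $\alpha(x)_{[iL,(i+1)L)}=\alpha(x_i)$. Thus $\alpha\sigma=\sigma^L\alpha$, where $\sigma$ is the left shift. We call $\alpha$ \emph{injective} if it is one-to-one on letters. In that case it is one-to-one on $A^\Z$, and its powers are injective. We call $\alpha$ \emph{primitive} if, for some $n$, every letter occurs in every word $\alpha^n(a)$. The subwords of the words $\alpha^n(a)$ form the language $\cL_\alpha$, those of length $N$ form $\cL_\alpha^N$, and $X_\alpha$ is the set of sequences in $A^\Z$ with all subwords in $\cL_\alpha$.

From now on $\alpha$ and $\beta$ are primitive substitutions of length $L$, on alphabets $A$ and $B$. We use the following textbook facts \cite{Que}. The system $(X_\alpha,\sigma)$ is non-empty and minimal, its language is $\cL_\alpha$, it contains $\alpha(X_\alpha)$, and $X_{\alpha^n}=X_\alpha$ for $n\ge1$. Each word of $\cL_\alpha$ occurs in $\alpha^n(a)$ for all $a$ and all large $n$. In particular $\cL_\alpha^N$ is computable: start with the subwords of length $N$ of some $\alpha^n(a)$ with $L^n\ge N$, and keep adding the subwords of length $N$ of the images of words already found, until nothing new appears.

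A \emph{code of radius $r$} on a subshift $X$ is a map $\phi:X\to B^\Z$ of the form $\phi(x)_i=\Phi(x_{i-r}\dots x_{i+r})$. A \emph{3-block code} is a code of radius~$1$. A \emph{semi-conjugacy} is a continuous surjection commuting with $\sigma$, and a \emph{conjugacy} is a one-to-one semi-conjugacy. We need two classical theorems.
\begin{itemize}
\item (Curtis, Hedlund and Lyndon \cite{Hed}.) Every semi-conjugacy between subshifts is a code of some radius.
\item (Morse and Hedlund \cite{MH}.) An infinite subshift has more than $N$ words of length $N$, for every $N\ge1$.
\end{itemize}

If $S:X_\alpha\to B^\Z$ is continuous and $S\sigma=\sigma^LS$, then $S(X_\alpha)$ is a minimal set for $\sigma^L$, being a factor of a minimal system. For example, each set on the right of
\begin{equation}\label{eq:cover}
X_\alpha=\bigcup_{0\le i<L}\sigma^i\alpha(X_\alpha)
\end{equation}
is minimal for $\sigma^L$. Equality holds in \eqref{eq:cover} because the union is a non-empty closed $\sigma$-invariant subset of $X_\alpha$.

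\begin{lemma}\label{lem:image}
Let $\phi:X_\alpha\to B^\Z$ be a code. If $\phi(X_\alpha)$ meets $\beta^n(B^\Z)$ for every $n$, then $\phi(X_\alpha)=X_\beta$. This applies in particular if $\phi\alpha=\beta\phi$.
\end{lemma}

\emph{Proof:} A word of $\cL_\beta$ occurs in every point of $\beta^n(B^\Z)$ when $n$ is large, so it occurs in the subshift $\phi(X_\alpha)$. Hence $X_\beta\subseteq\phi(X_\alpha)$, and $\phi(X_\alpha)$ is minimal. For the last assertion use $\phi\alpha^n=\beta^n\phi$. \qed

\section{$N$-block substitutions}

Part (iv) will come from the standard construction of \cite{Que}, as it does in \cite{CDK}.

\begin{proposition}\label{prop:block}
For each $N\ge1$ there is a primitive substitution $\widehat\alpha$ of length $L$ on the alphabet $\cL_\alpha^N$ such that $X_{\widehat\alpha}$ is conjugate to $X_\alpha$.
\end{proposition}

\emph{Proof:} Let $\widehat\alpha(w)$ list the blocks of length $N$ that start at the first $L$ positions of $\alpha(w)$. They fit, since $L+N-1\le LN$. The code $\phi(x)_i=x_{[i,i+N)}$ is one-to-one and satisfies $\phi\alpha=\widehat\alpha\phi$. So $\widehat\alpha^{\,n}(w)$ lists the blocks of length $N$ that start at the first $L^n$ positions of $\alpha^n(w)$. For large $n$ all of $\cL_\alpha^N$ appears, so $\widehat\alpha$ is primitive. Now apply Lemma~\ref{lem:image}. \qed

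\section{3-block codes from minimality}\label{sec:three}

\begin{lemma}\label{lem:renorm}
Let $\beta$ be injective and let $\phi:X_\alpha\to X_\beta$ be a semi-conjugacy. For each integer $k$ in a certain residue class modulo $L$ there is a semi-conjugacy $\psi:X_\alpha\to X_\beta$ with
\begin{equation}\label{eq:key}
\beta\psi=\sigma^k\phi\alpha .
\end{equation}
If $\alpha$ is injective and $\phi$ is a conjugacy, then $\psi$ is a conjugacy.
\end{lemma}

\emph{Proof:} The set $\phi\alpha(X_\alpha)$ is minimal for $\sigma^L$. By \eqref{eq:cover} it meets one of the minimal sets $\sigma^i\beta(X_\beta)$, so it equals that set. Thus $\sigma^k\phi\alpha(X_\alpha)=\beta(X_\beta)$ whenever $k\equiv-i \pmod L$. Since $\beta$ is injective, it is a homeomorphism from $X_\beta$ onto $\beta(X_\beta)$. Hence $\psi=\beta^{-1}\sigma^k\phi\alpha$ is a continuous map onto $X_\beta$, and it is one-to-one if $\phi$ and $\alpha$ are. It commutes with $\sigma$ because $\beta\psi\sigma=\sigma^L\beta\psi=\beta\sigma\psi$. \qed

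\begin{lemma}\label{lem:radius}
Let $\beta$ be injective and let the codes $\phi,\psi$ satisfy \eqref{eq:key}. If $\phi$ has radius $r$ and $|k|+r\le L$, then $\psi$ is a 3-block code.
\end{lemma}

\emph{Proof:} The letter $\psi(x)_0$ is determined by its image under $\beta$, which is the word $(\phi\alpha x)_{[k,k+L)}$. This word depends only on $(\alpha x)_{[k-r,\,k+L+r)}$, a part of $(\alpha x)_{[-L,2L)}=\alpha(x_{-1}x_0x_1)$. \qed

\begin{theorem}\label{th:three}
Let $\beta$ be injective. If $X_\beta$ is a factor of $X_\alpha$, then some 3-block code maps $X_\alpha$ onto $X_\beta$. If $\alpha$ is also injective and the systems are conjugate, then there is a conjugacy $\psi$ such that both $\psi$ and $\psi^{-1}$ are 3-block codes.
\end{theorem}

\emph{Proof:} Let $\phi$ be a semi-conjugacy of radius $r$, and take $n\ge1$ with $L^n\ge2r$. Lemma~\ref{lem:renorm}, applied to $\alpha^n$ and $\beta^n$, gives a semi-conjugacy $\psi$ with
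$$\beta^n\psi=\sigma^k\phi\alpha^n,\qquad |k|\le L^n/2 .$$
By Lemma~\ref{lem:radius}, $\psi$ is a 3-block code. In the second case take for $\phi$ a conjugacy, and for $r$ a common radius of $\phi$ and $\phi^{-1}$. Then $\psi$ is a conjugacy, and the equation can be rewritten as
$$\alpha^n\psi^{-1}=\sigma^{-k}\phi^{-1}\beta^n .$$
So Lemma~\ref{lem:radius} applies to $\psi^{-1}$ too. \qed

\section{Injectivization by counting words}\label{sec:inj}

This section is needed only for substitutions that are not injective. Its two statements are known. The lemma is the classical cyclic partition, see \cite{Dek}, and the theorem is from \cite{BDM}, where it is deduced from recognizability. We prove both directly.

\begin{lemma}\label{lem:disjoint}
If $X_\alpha$ is infinite, then the $L$ sets in \eqref{eq:cover} are pairwise disjoint.
\end{lemma}

\emph{Proof:} If two of these minimal sets meet, they coincide, and $X_\alpha$ is covered by $L-1$ shifts of $\alpha(X_\alpha)$. Then $\alpha^n(X_\alpha)$ is covered by $L-1$ shifts of $\alpha^{n+1}(X_\alpha)$. By induction, $X_\alpha$ is covered by $(L-1)^n$ shifts of $\alpha^n(X_\alpha)$. As $x$ runs through one of these, $x_{[0,L^n)}$ sits at a fixed position in a word $\alpha^n(ab)$, so it takes at most $|A|^2$ values. Thus $X_\alpha$ has at most $|A|^2(L-1)^n$ words of length $L^n$. For large $n$ this is less than $L^n$, contrary to the theorem of Morse and Hedlund. \qed

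\begin{theorem}\label{th:inj}
From $\alpha$ one can compute a primitive injective substitution $\bar\alpha$ of length $L$ and a letter-to-letter map $\pi$ with $\pi(X_\alpha)=X_{\bar\alpha}$. If $X_\alpha$ is infinite, then $\pi$ is a conjugacy.
\end{theorem}

\emph{Proof:} Write $a\sim_nb$ if $\alpha^n(a)=\alpha^n(b)$, and extend this letter by letter to words and sequences. These equivalence relations on $A$ increase with $n$. Each determines the next, since $a\sim_{n+1}b$ means $\alpha(a)\sim_n\alpha(b)$. So they are all equal from $m=|A|$ on. Let $\pi$ be the quotient map of $\sim_m$. Then
$$\pi\alpha(a)=\pi\alpha(b)\iff a\sim_{m+1}b\iff\pi(a)=\pi(b),$$
so $\bar\alpha\pi=\pi\alpha$ defines an injective substitution $\bar\alpha$. It is primitive because $\bar\alpha^n\pi=\pi\alpha^n$, and $\pi(X_\alpha)=X_{\bar\alpha}$ by Lemma~\ref{lem:image}.

Let $X_\alpha$ be infinite, and let $x,y\in X_\alpha$ satisfy $\pi x=\pi y$, that is, $\alpha^mx=\alpha^my$. By \eqref{eq:cover} for $\alpha^m$ we have $x=\sigma^i\alpha^mx'$ and $y=\sigma^j\alpha^my'$ with $x',y'\in X_\alpha$ and $0\le i,j<L^m$. Then
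$$\sigma^{iL^m}\alpha^{2m}x'=\sigma^{jL^m}\alpha^{2m}y' ,$$
and Lemma~\ref{lem:disjoint} for $\alpha^{2m}$ gives $i=j$. Hence $x'\sim_{2m}y'$, so $x'\sim_my'$, and $x=y$. \qed

\section{A graph of 3-block codes}\label{sec:graph}

We define a finite directed graph $\cG(\alpha,\beta)$. Its vertices are all the 3-block codes $X_\alpha\to B^\Z$, one for each map $\cL_\alpha^3\to B$. There is an edge $\phi\to\psi$ if \eqref{eq:key} holds for some $k$ with $0\le k<L$.

This graph is computable. Both sides of \eqref{eq:key} turn $\sigma$ into $\sigma^L$, so it is enough to compare them on the coordinates $0,\dots,L-1$. If $\Phi$ and $\Psi$ are the local rules, the condition is that for each $abc\in\cL_\alpha^3$, with $\alpha(abc)=v_{-L}\dots v_{2L-1}$,
$$\beta(\Psi(abc))=\Phi(v_{k-1}v_kv_{k+1})\cdots\Phi(v_{k+L-2}v_{k+L-1}v_{k+L}).$$

\begin{theorem}\label{th:graph}
Let $\beta$ be injective. A 3-block code $\phi$ maps $X_\alpha$ onto $X_\beta$ if and only if an infinite path of $\cG(\alpha,\beta)$ starts at $\phi$.
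\end{theorem}

\emph{Proof:} If $\phi$ maps onto $X_\beta$, then Lemma~\ref{lem:renorm} gives $0\le k<L$ and a solution $\psi$ of \eqref{eq:key} that maps onto $X_\beta$. By Lemma~\ref{lem:radius}, $\psi$ is a vertex. So $\phi\to\psi$, and we can continue from $\psi$.

Conversely, let $\phi=\phi_0\to\phi_1\to\cdots$ be a path. By \eqref{eq:key}, $\beta\phi_{n+1}(X_\alpha)\subseteq\phi_n(X_\alpha)$. Hence $\beta^n\phi_n(X_\alpha)\subseteq\phi(X_\alpha)$ for all $n$, and Lemma~\ref{lem:image} applies. \qed

\smallskip

So for injective $\beta$ the set $F(\alpha,\beta)$ of 3-block semi-conjugacies from $X_\alpha$ onto $X_\beta$ can be computed: delete vertices with no outgoing edge for as long as there are any, and keep what remains.

\section{Making the lists}\label{sec:lists}

Let $X_\alpha$ be infinite.

\begin{procedure}\label{proc:factor}
Run through the primitive injective substitutions $\beta$ of length $L$ on at most $|\cL_\alpha^3|$ letters. Keep those for which $F(\alpha,\beta)$ is not empty.
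\end{procedure}

\begin{procedure}\label{proc:conj}
Given any primitive $\beta$ of length $L$, compute $\bar\alpha$ and $\bar\beta$. Declare $X_\alpha$ and $X_\beta$ conjugate exactly when there are $\phi\in F(\bar\alpha,\bar\beta)$ and $\chi\in F(\bar\beta,\bar\alpha)$ such that $\chi\phi$ is the identity. For each pair this is a check on the words of $\cL_{\bar\alpha}^5$.
\end{procedure}

\emph{Proof of Theorem~\ref{th:main}:} (i) For semi-conjugacies this is Theorem~\ref{th:three}. If $X_\alpha$ and $X_\beta$ are conjugate, Theorems~\ref{th:inj} and~\ref{th:three} give a letter-to-letter conjugacy $X_\alpha\to X_{\bar\alpha}$ and a 3-block conjugacy $X_{\bar\alpha}\to X_\beta$. Their composition is a 3-block conjugacy.

(iii) If $\chi\phi$ is the identity, then the semi-conjugacy $\phi$ is one-to-one. With Theorem~\ref{th:three} this shows that Procedure~\ref{proc:conj} decides whether $X_{\bar\alpha}$ and $X_{\bar\beta}$ are conjugate. If $X_\beta$ is infinite, this is the question asked, by Theorem~\ref{th:inj}. If $X_\beta$ is finite, then so is $X_{\bar\beta}$, and both questions have the answer no.

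(ii) A 3-block code onto $X_\beta$ maps $\cL_\alpha^3$ onto $B$. So by (i) every $\beta$ in question has at most $|\cL_\alpha^3|$ letters, and Procedure~\ref{proc:factor} produces exactly the factor list. Applying Procedure~\ref{proc:conj} to its members leaves the conjugacy list.

(iv) The substitutions of Proposition~\ref{prop:block} have $|\cL_\alpha^N|>N$ letters, so there are infinitely many of them. By (ii) only finitely many are injective. \qed

\smallskip

\noindent{\bf Remark.} Finite systems are easily removed from the factor list. For injective $\beta$, the set $X_\beta$ is finite exactly when each letter has a single successor in $\cL_\beta^2$. That condition clearly forces periodicity. If instead $ab,ac\in\cL_\beta$ with $b\ne c$, then $\beta^n(ab)$ and $\beta^n(ac)$ are different words with a common prefix of length $L^n$, which rules out every period up to $L^n$.

\section{The Toeplitz and Thue-Morse lists}

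Equation \eqref{eq:key} also gives the two conjugacy lists of \cite{CDK} by hand. Let
$$\tau:\ 0\to01,\ 1\to00,\qquad \theta:\ 0\to01,\ 1\to10,\qquad \theta^\flat=\kappa\theta,$$
where $\kappa$ exchanges $0$ and $1$. In this section only, we use a theorem of Coven \cite{Cov}: the automorphisms of $X_\tau$ are the maps $\sigma^j$, and those of $X_\theta$ are the maps $\sigma^j$ and $\sigma^j\kappa$, for $j\in\Z$.

Let $\alpha$ be $\tau$ or $\theta$, and let $\beta$ be on its conjugacy list. Lemma~\ref{lem:renorm} gives conjugacies $\phi,\psi$ with $\beta\psi=\psi(\psi^{-1}\sigma^k\phi)\alpha$. The map in brackets is an automorphism. So $\beta\psi=\psi\sigma^j\eta$, where $\eta=\tau$ in the first case and $\eta\in\{\theta,\theta^\flat\}$ in the second. Since $L=2$, the conjugacy $\chi=\sigma^{-j}\psi$ satisfies $\beta\chi=\chi\eta$. Then $\beta^n\chi=\chi\eta^n$ for all $n$, and $\chi$ is a 3-block code by Lemma~\ref{lem:radius}.

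Let $\widetilde\eta$ send $abc\in\cL_\alpha^3$ to the two 3-blocks of $\eta(abc)$ centred at the letters of $\eta(b)$. An equivalence relation $\sim$ on $\cL_\alpha^3$ defines an injective quotient $\beta$ of $\widetilde\eta$ exactly when
\begin{equation}\label{eq:quot}
u\sim v\iff\widetilde\eta(u)\sim\widetilde\eta(v).
\end{equation}
By the above and Lemma~\ref{lem:image}, the list consists of those quotients for which the corresponding code $\chi$ is one-to-one.

\smallskip

\noindent{\bf Toeplitz.} Here $\widetilde\tau(abc)$ depends only on $ab$, so the same is true of the class of $abc$. Writing $1,2,3$ for $00,01,10$ we get $1\to32$, $2\to31$, $3\to12$. The relation $2\sim3$ collapses everything. We may identify nothing, or $1$ with $2$, or $1$ with $3$. Each choice satisfies \eqref{eq:quot} and retains the letter $a$ or the letter $b$, so $\chi$ is one-to-one. This gives three different substitutions.

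\smallskip

\noindent{\bf Thue-Morse.} Number the six 3-blocks by their binary values. Then
\begin{align*}
\widetilde\theta&:\ 1\to53,\ 2\to64,\ 3\to65,\ 4\to12,\ 5\to13,\ 6\to24,\\
\widetilde{\theta^\flat}&:\ 1\to24,\ 2\to13,\ 3\to12,\ 4\to65,\ 5\to64,\ 6\to53.
\end{align*}
Suppose that two blocks with different middle letters are identified. Applying $\eta^n$ gives complementary stretches of length $2^n$ on which the images under $\chi$ agree. By compactness $\chi(y)=\chi(\kappa y)$ for some $y$. So $\chi$ is one-to-one only if $\sim$ refines $\{1,4,5\}\{2,3,6\}$, and this is clearly also sufficient.

Checking \eqref{eq:quot} on the six pairs inside these two sets shows that its solutions are generated by the subsets of
$$\{\,1\sim5;\ \ 2\sim6;\ \ 2\sim3\text{ and }4\sim5\,\}\quad\text{for }\theta,$$
$$\{\,2\sim3;\ \ 4\sim5;\ \ 1\sim5\text{ and }2\sim6\,\}\quad\text{for }\theta^\flat.$$
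The codes $\chi$ and $\chi\kappa$ give the same $\beta$, and in each line $\kappa$ exchanges the first two items and fixes the third. So each line yields six substitutions, on $6,5,4,4,3$ and $2$ letters.

There are no further repetitions. If $(\eta,\chi)$ and $(\eta',\chi')$ give the same $\beta$, then $g=\chi^{-1}\chi'=\sigma^j\kappa^e$ satisfies $\eta g=g\eta'$, that is, $\sigma^j\eta=\eta'$. As $\eta'$ is $\eta$ or $\kappa\eta$, we get $\sigma^{2j}\eta=\eta$. Hence $j=0$, $\eta'=\eta$ and $\chi'=\chi\kappa^e$. The list has twelve members.

\section{Epilogue}

Sections~\ref{sec:three} and~\ref{sec:graph} nowhere assume that the systems are infinite, so the factor list and the conjugacy test for injective substitutions rest on minimality and the theorem of Curtis, Hedlund and Lyndon. The assumption cannot be dropped from Theorem~\ref{th:inj}: for $1\to12$, $2\to12$, the map $\pi$ sends two points to one.

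The procedures have been arranged to make the proof short, and no claim is made about their running time. Constant length is essential to Lemma~\ref{lem:renorm}. Without it the renormalization of a code need not commute with the shift, and one is led to the methods of \cite{ST} and \cite{DL}.

\end{document}
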